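# Undular bores of arbitrary strength in fully nonlinear shallow-water theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the Gurevich–Pitaevskii problem for the Whitham equations of the Su–Gardner (Serre–Green–Naghdi) system for every depth ratio $\Delta>1$. The existing description of these undular bores assumes that the modulation solution exists, and is held to break down at $\Delta\approx1.43$ through a loss of genuine nonlinearity. We prove that the relevant characteristic field is genuinely nonlinear at every periodic wave. Each of its integral curves joins a solitary wave either to a linear wave or to a contact discontinuity moving with the fluid. Only the first case occurs for $\Delta\le8/5$, and only the second for large $\Delta$. Strong bores obey the classical jump conditions to leading order. Their lead wave has amplitude $\Delta^2/2+O(\ln\Delta)$, and their width grows at a rate of order $\Delta^{-1}\ln\Delta$.

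## I. INTRODUCTION

When a stream of shallow water runs into still water and friction is negligible, the two levels become joined by a lengthening train of waves, an unsteady undular bore. Gurevich and Pitaevskii [1] represented such a bore, for the Korteweg–de Vries equation, by an expansion fan of Whitham's modulation equations [2]. Their solution uses Riemann invariants. These are not available for the fully nonlinear model of Serre, Su and Gardner (SG) [3].

El, Grimshaw and Smyth [4] applied El's fitting method [5] to the SG system. They expressed the edge speeds and the lead amplitude through the depth ratio $\Delta$, taking the velocity behind the bore to be $u^-=2(\sqrt\Delta-1)$. Their trailing speed has a minimum at $\Delta\approx1.43$, which they interpreted as a linear degeneration producing a finite-amplitude rear front. This criterion has been retained in later work [6, 7]. Stronger bores were left without an analytical description. In the simulations of [4] they appeared to follow the classical shock curve
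$$u^-=(\Delta-1)\sqrt{(1+\Delta)/(2\Delta)},\tag{1}$$
and the reason for this was posed as an open question.

Since then, Tkachenko, Gavrilyuk and Shyue [8] have verified strict hyperbolicity of the SG modulation system by computing its eigenvalues over a large parameter region. Congy *et al.* [9] have found its exact solitary-wave limit and refined the prediction for the leading edge. Shock-like fronts attached to SG wavetrains were studied in [10], and the two edge limits for another class of Hamiltonian equations in [11]. The existence of the fan remains an assumption of the fitting method (see [6]), and we know of no proof of it for the SG system.

In this paper we work with the full modulation system. Let the water ahead of the bore be at rest with unit depth. Let $c$ and $a^+=c^2-1$ be the speed and amplitude of the lead solitary wave. We prove the following.

1. The characteristic field which forms the bore is genuinely nonlinear at every periodic wave (Section IV).
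2. A bore exists for every $\Delta>1$. It is either fully developed or ends at a contact discontinuity (Section V).
3. Every bore with $\Delta\le8/5$ is fully developed (Section VI A).
4. Every bore with $\Delta$ sufficiently large ends at a contact, where the wave amplitude is of order $\Delta^2$, and (Section VI B)
$$u^-=\frac{\Delta}{\sqrt2}+O\Big(\frac{\ln\Delta}{\Delta}\Big),\qquad c-u^-\asymp\frac{\ln\Delta}{\Delta},\qquad a^+=\frac{\Delta^2}{2}+O(\ln\Delta).\tag{2}$$

Here $\lesssim$ and $\asymp$ denote one- and two-sided bounds with absolute constants. All these statements concern the modulation equations. We do not address their validity as an approximation to the SG dynamics.

## II. GOVERNING EQUATIONS AND PERIODIC WAVES

Let $\eta$ be the depth, $u$ the layer-mean velocity and $v=1/\eta$. In terms of the mass coordinate $q$, defined by $dx=v\,dq+u\,dt$, the SG system is
$$v_t=u_q,\qquad u_t+p_q=0,\qquad p=\tfrac12\eta^2+\tfrac13\eta^2\eta_{tt}.$$
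A wave depending on $q-Dt$, $D>0$, satisfies $u+Dv=\text{const}$, $p+D^2v=I_2/2$ and $\eta_t^2=3U(v)$, where
$$U=I_1-I_2v+I_3v^2-\frac1v=\frac{D^2(v_1-v)(v_2-v)(v-v_3)}{v}.$$
Here $v_j=1/\eta_j$ with $0<\eta_1<\eta_2<\eta_3$, the $I_j$ are the elementary symmetric functions of the $\eta_j$, and $I_3=D^2$. The depth oscillates between $\eta_2$ and $\eta_3$. Multiplying all depths by a constant, with the corresponding scaling of the speeds, is a symmetry.

We introduce the functionals
$$M(f)=\frac1\pi\int_{v_3}^{v_2}\frac{f\,dv}{v^2\sqrt U},\qquad N=2D^2\frac{\partial M}{\partial I_1},\qquad L=2D^2\frac{\partial N}{\partial I_1},$$
and put
$$T=M(1),\quad \bar f=M(f)/T,\quad n=N/T,\quad l=L/T,\quad w=v-\bar v,\quad\sigma^2=\overline{w^2}.$$
The frequency and wavenumber are $\omega=\sqrt3/T$ and $k=\omega/D$. In terms of complete elliptic integrals,
$$\frac1{\bar v}=\eta_1+(\eta_3-\eta_1)\frac{E(m)}{K(m)},\qquad 1-m=\frac{\eta_2-\eta_1}{\eta_3-\eta_1}.\tag{3}$$

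A variation of the $I_j$ has the form $\delta U=2D^2\varphi$, where $\varphi=\varphi_0+\varphi_1w+\varphi_2w^2$ is a quadratic polynomial. Writing $M$ as a contour integral around $[v_3,v_2]$, we find
$$\delta\ln D=\varphi_2,\qquad\delta M(f)=N(f\varphi),\qquad\delta N(f)=L(f\varphi)+2\varphi_2N(f).\tag{4}$$

The contour integrals for $N$ and $L$ can be made into convergent real integrals. Let $Z=(v-v_3)(v_2-v)=\varrho-(v-v_c)^2$, and let $\mu_j$ be the probability measure on $[v_3,v_2]$ with density proportional to $Z^{j-1/2}$. An integration by parts gives $\partial_\varrho\int F\,d\mu_j=\int F''d\mu_{j+1}/(4j+4)$. Since $\partial_\varrho$ generates the powers $Z^{-3/2}$ and $Z^{-5/2}$ in the contour integrals, it follows that
$$M(f)=\frac1D\int f\rho_0\,d\mu_0,\qquad N(f)=\frac1{2D}\int(f\rho_1)''d\mu_1,\qquad L(f)=\frac1{8D}\int(f\rho_2)''''d\mu_2,\tag{5}$$
where $\rho_j=v^{j-3/2}(v_1-v)^{-j-1/2}$. With
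$$A=\frac v{v_1-v},\qquad\theta=\frac{v-v_3}{v_2-v_3},$$
we have $\rho_{j+1}=A\rho_j$, $d\mu_1=8\theta(1-\theta)d\mu_0$ and $d\mu_2=\frac{16}3\theta(1-\theta)d\mu_1$.

Let $d\kappa=D^{-1}v^{-2}\rho_1d\mu_1$, and let $[y^j]$ denote a Taylor coefficient. Then (5) becomes
$$\begin{aligned}N(f)&=\int[y^2]\big\{f(v+vy)(1+y)^{-1/2}(1-Ay)^{-3/2}\big\}\,d\kappa,\\ L(f)&=16\int\theta(1-\theta)A\,[y^4]\big\{f(v+vy)(1+y)^{1/2}(1-Ay)^{-5/2}\big\}\,d\kappa.\end{aligned}\tag{6}$$
The weight in the first line is $1+3z_*y+(6z_*^2+S)y^2+\dots$, where
$$z_*=\frac{3A-1}6,\qquad S=\frac{9A^2+6A+5}{24},\qquad 6z_*^2+S=\frac{15A^2-6A+3}{8}.$$
We shall twice use the consequence
$$[y^2]\big\{(1-\zeta y)^3(1-\zeta'y)(1+y)^{-1/2}(1-Ay)^{-3/2}\big\}=3(\zeta-z_*)(\zeta+\zeta'-2z_*)+S.\tag{7}$$

## III. WHITHAM MODULATION EQUATIONS

The modulation system expresses conservation of mass, momentum, waves and wave action [9, 12]:
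$$\begin{gathered}\bar v_t=\bar u_q,\qquad\bar u_t+\bar p_q=0,\qquad k_t+\omega_q=0,\\ \big(M(U)+D^2T\sigma^2\big)_t+\big(D^3T\sigma^2\big)_q=0,\end{gathered}\tag{8}$$
where $\bar p=I_2/2-D^2\bar v$. This is the system of [4] in the mass coordinate, with $dx=\bar v\,dq+\bar u\,dt$.

Let $s\ne\pm D$ be a characteristic speed, and put
$$\lambda=\frac s{D-s},\qquad\nu=\frac{D^2}{D^2-s^2},\qquad r=\frac D{D+s},\qquad\text{so that }\ 2\nu-\lambda=1+r.$$
For an eigenvector, the first two equations give
$$\delta\bar u=-s\,\delta\bar v,\qquad\delta\bar p=-s^2\delta\bar v.\tag{9}$$
From the definitions and (4), $\delta\bar v=n(w\varphi)$, $\delta\bar p=-D^2(\varphi_1+\delta\bar v)$, $\delta(T\sigma^2)=N(w^2\varphi)$ and $\delta[M(U)]=M(\varphi)$. The characteristic relations therefore reduce to
$$n(\varphi)=\lambda\varphi_2,\qquad n(w\varphi)=-\nu\varphi_1,\qquad n(w^2\varphi)=\lambda\varphi_0-3\sigma^2\varphi_2.\tag{10}$$
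These say that $\varphi$ lies in the kernel of the quadratic form
$$\begin{aligned}Q_s(\psi)&=n(\psi^2)+3\sigma^2\psi_2^2+\nu\psi_1^2-2\lambda\psi_0\psi_2\\&=n(\psi^2)+3\sigma^2\psi_2^2+\tfrac12(1+r)\psi_1^2-2\lambda\beta(\psi),\end{aligned}\tag{11}$$
where $\beta(\psi)=\psi_0\psi_2-\psi_1^2/4$. The first term is proportional to the Hessian of the action, as in the formulation of [13] for capillary fluids.

By (6), for any quadratic $\psi$,
$$N(\psi^2)=\int\Big[6\big(z_*\psi+\tfrac12v\psi'\big)^2+S\psi^2+2v^2\beta(\psi)\Big]d\kappa.\tag{12}$$
Hence, for $0<s<D$, the form $Q_s$ equals a positive definite form minus $2(\lambda-\lambda_0)\beta$, where
$$0<\lambda_0=\frac1T\int v^2d\kappa=8\,\overline{\theta(1-\theta)A}\le\frac{8v_2}{v_2-v_3}.\tag{13}$$

In particular $Q_s$ is positive definite when $\lambda=\lambda_0$, whereas $Q_s(1+w^2)\to-\infty$ as $s\to D$. So it is singular for some $\lambda>\lambda_0$. A non-zero element $\varphi$ of a kernel has $\beta(\varphi)>0$ precisely when $\lambda>\lambda_0$. In that case $Q_s$ is positive definite on the plane $\psi_0=0$, where $\beta\le0$. Therefore $Q_s\ge0$ and the kernel is a line.

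By the second line of (11), $\partial_sQ_s(\varphi)<0$ on $(0,D)$ whenever $\beta(\varphi)>0$. So there is only one such speed, it is a simple root of $\det Q_s$, and it depends smoothly on the wave. We call this the *bore field*, and normalise its eigenvector as
$$\varphi=\xi^2+\beta,\qquad\xi=v-\alpha,\qquad\beta>0.$$
Then $\delta=d/d\ln D$ along the integral curves. With $\gamma=\alpha-\bar v$, equations (10) give
$$\begin{gathered}n(\varphi\xi)=(1+r)\gamma,\qquad 2\lambda\beta=n(\varphi^2)+Y,\\ Y:=n\big(\varphi(\beta-\xi^2)\big)=3\sigma^2+2(1+r)\gamma^2.\end{gathered}\tag{14}$$
Here $Y=\beta^2n(1)-n(\xi^4)$, with $n(\xi^4)>0$ by (12), and $\frac12<r<1$. Thus
$$\beta^2N(1)\ge TY\ge3M(\xi^2)\ge3M(w^2).\tag{15}$$

## IV. GENUINE NONLINEARITY OF THE BORE FIELD

### A. Location of the eigenvector

Let $e=I_1/I_3=v_1v_2+v_1v_3+v_2v_3$. We first show that
$$\alpha>0,\qquad\varphi(0)<e.\tag{16}$$
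We use three inequalities proved in Appendix A:
$$N(v^3)>0,\qquad N(v^3+ev)+M(v)>0,\qquad N(e^2-v^4)>4M(v^2).\tag{17}$$

Minimise $Q_s(\psi)/\beta(\psi)$ over $\psi=v^2-2av+b^2$ with $0\le a<b\le\sqrt e$. The minimum is attained, since $Q_s>0$ where $\beta=0$. Below, $Q_s(\cdot,\cdot)$ and $\beta(\cdot,\cdot)$ are the associated bilinear forms.

On the side $a=0$ we have $\beta(\psi,v)=0$ and
$$Q_s(\psi,v)=n(v^3+b^2v)+(1+r)\bar v.$$
This is affine in $b^2$, so it is positive by (17). The quotient therefore decreases in the admissible direction $-v$.

On the side $b^2=e$ we have $\beta(\psi,e-v^2)=0$ and
$$Q_s(\psi,e-v^2)=n\big(\psi(e-v^2)\big)-3\sigma^2+2(1+r)(a-\bar v)\bar v.$$
This is affine in $a$, and positive at $a=0$ by (17). At $a=b$ the last two terms sum to at least $3(b\bar v-\overline{v^2})>0$, since $b>v_2$. The first term is then $n((b-v)^3(b+v))$, and (7) applies with $\zeta'=-v/(b+v)\in(-\frac12,0)$. The right-hand side of (7) is at least
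$$S-\tfrac34(z_*-\zeta')^2\ge S-(3A+2)^2/48>0.$$
So on this side the quotient decreases in the direction $v^2-e$, which is admissible for $a>0$ after renormalising $\psi$.

The minimiser is thus interior, and by homogeneity it is a critical point in every direction. In the direction $\varphi$ we have $Q_s(\psi,\varphi)=0$ and
$$2\beta(\psi,\varphi)=\beta(\psi)+\beta(\varphi)+(a-\alpha)^2>0.$$
This forces $Q_s(\psi)=0$. Hence $\psi=\varphi$, which proves (16).

### B. Derivative of the characteristic speed

Since $\varphi$ is in the kernel, $-\partial_sQ_s(\varphi)\,\delta s=C$, where $C=T^{-1}\delta[TQ_s(\varphi)]$ is computed with $s$ and the polynomial $\varphi(v)$ held fixed. In this computation
$$\begin{gathered}\delta T=\lambda T,\qquad\delta(T\sigma^2)=T(\lambda\varphi_0-3\sigma^2),\qquad\delta\varphi_0=-\nu\varphi_1^2,\qquad\delta\varphi_1=-2\nu\varphi_1,\\ \delta\lambda=-\lambda(1+\lambda),\qquad\delta\nu=2\nu(1-\nu).\end{gathered}$$
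Writing $\mathcal N=n(\varphi^2)>0$, we obtain
$$C=l(\varphi^3)+2\mathcal N-9\sigma^2+5\lambda\varphi_0-(1+3r)\nu\varphi_1^2.$$
We eliminate $\lambda\varphi_0$ by $Q_s(\varphi)=0$, and use $\nu(2r-1)=r^2$ and $\varphi_1=-2\gamma$. The result is
$$C=l(\varphi^3)+\tfrac92\mathcal N-\big(\tfrac32\sigma^2+6r^2\gamma^2\big).\tag{18}$$

To bound the last bracket, define $\zeta=z+i\epsilon=-v/(\xi+i\sqrt\beta)$ at each point $v$. Then $\varphi(v+vy)=\varphi(v)|1-\zeta y|^2$, and in particular
$$|\zeta|^2=v^2/\varphi(v),\qquad|1+\zeta|^2=\varphi(0)/\varphi(v).$$
Formula (12) reads
$$N(\varphi^2)=\int\varphi^2P\,d\kappa,\qquad P=P_0+2\epsilon^2,\qquad P_0=6(z-z_*)^2+S.$$
By (7) with $\zeta'=\bar\zeta$, the integrand of $N(\varphi\,(\xi+i\sqrt\beta)^2)$ has modulus $\varphi^2|P_0+6i\epsilon(z-z_*)|$. Moreover
$$|P_0+6i\epsilon(z-z_*)|^2\le P_0^2+6\epsilon^2P_0=\tfrac98P^2-\tfrac18(P_0-6\epsilon^2)^2.$$
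By (14), it follows that $Y^2+4\beta(1+r)^2\gamma^2\le\frac98\mathcal N^2$.

Put $Y'=2(1+r)^2\gamma^2/\lambda$. Since $2\lambda\beta=\mathcal N+Y$, the last inequality becomes
$$(\mathcal N+Y)(Y+Y'-\mathcal N)\le\mathcal N^2/8,$$
so that $Y+Y'<\frac98\mathcal N$. Using $\lambda(2r-1)=1-r$, we conclude that
$$\tfrac32\sigma^2+6r^2\gamma^2=\frac Y2+\frac{(1-r)(1+3r)\gamma^2}\lambda\le\frac{Y+Y'}2<\frac9{16}\mathcal N.\tag{19}$$

### C. The cubic term

By (6),
$$L(\varphi^3)=16\int\varphi^2\,\frac{\theta(1-\theta)A}{|\zeta|^2}\,H\,d\kappa,\qquad H=[y^4]\big\{|1-\zeta y|^6(1+y)^{1/2}(1-Ay)^{-5/2}\big\}.$$
In Appendix B we prove the polynomial inequalities
$$H\ge-\tfrac{15}{64}|1+\zeta|^2P\quad(A\le\tfrac12),\qquad\qquad AH\ge-\tfrac{63}{64}|\zeta|^2P\quad(A\ge\tfrac12).\tag{20}$$

Where $A\ge\frac12$, the integrand of $L(\varphi^3)$, including the factor 16, is at least $-\frac{63}{16}\varphi^2P$, because $\theta(1-\theta)\le\frac14$.

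Where $A\le\frac12$, that is $v_1\ge3v$, (16) shows that it is at least
$$-\frac{15}4\,\frac{\theta(1-\theta)e}{v(v_1-v)}\,\varphi^2P.$$
The middle fraction does not exceed $25/24$. To see this, put $g=\theta v_2$ and $g'=(1-\theta)v_3$. Then $g+g'=v$, $g/v_1\le\theta\le g/v$, and
$$\theta(1-\theta)e=v_1\big(g+\theta(g'-g)\big)+gg'.$$
If $g<g'$, this is at most $gg'(2v_1/v+1)\le v(2v_1+v)/4\le v(v_1-v)$. If $g\ge g'$, it is at most $g(v_1+2v-3g)$. For $v_1\ge4v$ the latter is at most $v(v_1-v)$, and for $3v\le v_1\le4v$ it is at most $(v_1+2v)^2/12\le\frac{25}{24}v(v_1-v)$.

Since $\frac{15}4\cdot\frac{25}{24}<\frac{63}{16}$, we have $l(\varphi^3)\ge-\frac{63}{16}\mathcal N$. With (18) and (19) this gives $C>0$, and we have proved the following.

**Theorem 1.** *The bore field is genuinely nonlinear: $ds/dD>0$ along its integral curves, at every wave $0<\eta_1<\eta_2<\eta_3$.*

## V. UNDULAR BORE TRANSITION

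### A. Formulation

By an *undular bore* we mean a $C^1$ solution of (8) depending on $s=q/t\in(s^-,s^+)$, with non-vanishing derivative and finite limits of $\eta_j$ and $\bar u$ at both ends, subject to the following conditions. At the leading edge,
$$\eta_1=\eta_2=1,\qquad\eta_3=c^2>1,\qquad\bar u=0.$$
At the trailing edge it meets a uniform flow $(\Delta,u^-)$, with $\bar u=u^-$, in one of two ways:

- *Fully developed bore:* $\eta_1>0$ and $\eta_2=\eta_3=\Delta$.
- *Bore with a contact:* $\eta_1=0$, $s^-=0$ and $\eta_2\eta_3=\Delta^2$.

In both cases $\bar p\to\Delta^2/2$. The first is the usual matching [1, 4]. In the second the edge is the material line $q=0$, where $D$ and the wavelength vanish. The velocity $\bar u$, the pressure $\bar p$, the energy flux $\overline{pu}=\bar p\bar u+D^3\sigma^2$ and the action flux are continuous there. So mass, momentum, energy and wave action are conserved across the contact.

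Conservation of waves, or the equivalent averaged Bernoulli law, is not imposed across the contact, which emits crests at a finite frequency. One may equally regard it as a piston moving with speed $u^-$. Oscillations that reach the piston are familiar from the Toda shock problem [14].

Every undular bore belongs to the bore field. Indeed $d\omega=s\,dk$, and $k,\omega\to0$ at the leading edge, so
$$(D-s)k=\int_s^{s^+}k\,ds'.$$
Hence $s<D$. The logarithmic derivative of this integral is $-1/(D-s)$, and it cannot remain bounded as $s\to s^+$. Therefore $s^+=D(s^+)=c$ and $\lambda\to\infty$, while $\lambda_0$ stays bounded by (13). As $Q_s$ is non-singular when $\lambda=\lambda_0$, we have $\lambda>\lambda_0$ throughout.

### B. Estimates for large amplitude

On an integral curve $\delta U=2D^2\varphi>0$. So $\eta_1$ and $\eta_3$ increase with $D$, and $\eta_2$ decreases. We also have
$$-\frac{d\ln\eta_2}{d\ln D}=\frac{2\varphi(v_2)}{(v_1-v_2)(v_2-v_3)},\qquad\frac{d\ln T}{d\ln D}=\lambda,\qquad\frac{dI_2}{dI_3}=2\alpha>0.\tag{21}$$
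Suppose that $\eta_3\ge2\eta_2$, and put $d=\eta_2/\eta_1-1$. We show that
$$d\le1:\qquad-\frac{d\ln\eta_2}{d\ln D}\gtrsim1,\qquad\lambda\gtrsim\frac{\eta_2}{\eta_3\sqrt d},\tag{22}$$
$$d\ge1:\qquad\lambda\lesssim\sqrt{\eta_1/\eta_3},\qquad T^2\asymp\eta_3.\tag{23}$$
By scaling we may take $v_2=1$, so that $v_3\le\frac12$ and $v_1=1+d$.

For $d\le1$, formulas (5) and (12) give
$$DT\asymp v_3^{-1}+\ln(2/d),\qquad DN(1)\asymp v_3^{-1}+d^{-2},\qquad DM(w^2)\gtrsim1.$$
If $|\alpha-1|\ge\frac14$, then $\varphi(1)\ge\frac1{16}$. Otherwise $|\xi|\ge\frac18$ on $[v_3,\frac54v_3]$, so $DM(\xi^2)\gtrsim v_3^{-1}$, and (15) gives $\beta\gtrsim d$. In either case $\varphi(1)\gtrsim d$, which is the first part of (22). Next, $\mathcal N\gtrsim\beta^2n(1)$ by (12). So (14) gives
$$\lambda^2\ge\mathcal NY/\beta^2\gtrsim N(1)M(w^2)/T^2\gtrsim v_3^2/d.$$

For $d\ge1$ we have $v_1-v\asymp v_1$ and $A\le1$. Thus $DT\asymp v_1^{-1/2}v_3^{-1}$, which is the second part of (23), and $\overline{v^2}\lesssim v_3$. For $b>0$, the inequality $Q_s(v^2+b)\ge0$ and (12) yield
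$$2\lambda b\le n\big((v^2+b)^2\big)+4\overline{v^2}\lesssim b^2/v_1+v_3.$$
The choice $b=\sqrt{v_1v_3}$ completes the proof of (23).

### C. Existence for every depth ratio

Take the maximal integral curve through an arbitrary wave. By Theorem 1 it can be parametrised by $s$, and with (9) it gives an expansion fan.

As $D$ increases, $\eta_1$ and $\eta_2$ tend to positive limits. Suppose that $\eta_3\to\infty$, so that $D^2\asymp\eta_3$ with constants depending on the curve. If eventually $d\le1$, then (22) forces $\eta_2\to0$. Otherwise (23) gives both $T\asymp D$ and $d\ln T/d\ln D\to0$. Each alternative is impossible. So the curve tends to a finite boundary point of the parameter region, and by monotonicity $\eta_1=\eta_2=:\eta^+$ there.

As $D$ decreases, all the $\eta_j$ converge by monotonicity. In the limit either $\eta_2=\eta_3$ or $\eta_1=0$. In the latter case $s\to0$, since $0<s<D$. Let $\eta^-$ be the limit of $\sqrt{\eta_2\eta_3}$.

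At both ends $\bar v$ converges by (3). So does $\bar u$, because (9) gives
$$d(\bar u+s\bar v)=\bar v\,ds.\tag{24}$$
After a scaling and a Galilean shift, the curve is therefore an undular bore with $\Delta=\eta^-/\eta^+$.

It remains to show that every $\Delta>1$ occurs. Extend $\bar v$ and $\bar u$ to $[0,s^-]$ as constants. By (9),
$$\bar p(s)-\tfrac12(\eta^-)^2=2\int_0^ss'\big(\bar v(s')-\bar v(s)\big)\,ds'.\tag{25}$$
The intervals $[v_3,v_2]$ grow with $s$, so the right-hand side lies between $D^2(v_3-\bar v)$ and $D^2(v_2-\bar v)$. Also $2\bar p=\eta_2\eta_3+D^2(v_2+v_3-2\bar v)$. Hence, at every point of the curve,
$$\big|\eta_2\eta_3-(\eta^-)^2\big|\le\eta_1(\eta_3-\eta_2),\qquad\eta_1<\eta^+<\eta_2<\eta^-<\eta_3.\tag{26}$$

These bounds determine $\eta^+$ to any accuracy from a point near the leading edge, and $\eta^-$ from a point near either kind of trailing edge. Neighbouring curves pass close to those points. So $\eta^\pm$ are continuous functions on the connected set of waves.

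By (26), $1<\Delta<\eta_3/\eta_1$, and the upper bound can be arbitrarily close to 1. If $\eta_1\to0$ with $\eta_2,\eta_3$ fixed, then $\liminf\Delta\ge\sqrt{\eta_3/\eta_2}$, which can be arbitrarily large. We conclude:

**Theorem 2.** *An undular bore exists for every $\Delta>1$. In each bore the crests rise and the troughs fall strictly from the trailing edge to the leading edge.*

For later use we evaluate (24) and (25) at the leading edge, with $\eta^+=1$:
$$u^-=\int_0^c(1-\bar v)\,ds,\qquad\Delta^2-1=4\int_0^cs(1-\bar v)\,ds.\tag{27}$$
Since $0<\bar v<1$, every bore satisfies
$$0<u^-<\sqrt{(\Delta^2-1)/2}<c.\tag{28}$$

## VI. FORMATION OF THE REAR CONTACT

### A. Bores of moderate strength

Suppose that a bore with $\Delta\le8/5$ ends at a contact. Then $\eta_1/\eta_2$ increases from 0 to 1. Consider the part where $\eta_1/\eta_2\le2/7$, on which $A\le2/5$ and $6z_*^2+S\le3/8$.

We have $\int v^{-3}d\mu_1=(v_2v_3)^{-3/2}$, and the variance of $\mu_0$ is $(v_2-v_3)^2/8$. So (5), (12) and Jensen's inequality give
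$$DN(1)\le\tfrac38(v_1-v_2)^{-3/2}(v_2v_3)^{-5/4},\qquad DM(w^2)\ge\tfrac18v_1^{-1/2}v_2^{-3/2}(v_2-v_3)^2.$$
Using $\varphi(v_2)\ge\beta$ and (15) in (21), we obtain
$$-\frac{d\ln\eta_2}{dD}\ge2\eta_2^{3/4}(\eta_2\eta_3)^{-9/8}.$$

Since $\eta_2\ge1\ge5\Delta/8$, the first bound in (26) gives $0.86\,\Delta^2\le\eta_2\eta_3\le\frac54\Delta^2$ on this part. Hence
$$\frac d{dD}\Big(\frac\Delta{\eta_2}\Big)^{3/4}\ge\frac32\Big(\frac45\Big)^{9/8}\Delta^{-3/2}>1.16\,\Delta^{-3/2}.$$
At the contact $D=0$ and $\eta_2\le\Delta$. Where $\eta_1/\eta_2=2/7$ we have $D^2\ge\frac27\cdot\frac58\cdot0.86\,\Delta^3$, so $D>0.39\,\Delta^{3/2}$. At that point $(\Delta/\eta_2)^{3/4}>1.45>(8/5)^{3/4}$, which contradicts $\eta_2\ge1$.

**Theorem 3.** *Every undular bore with $\Delta\le8/5$ is fully developed.*

The modulation solution therefore has no rear front at $\Delta\approx1.43$. That value is obtained in [4, Sec. VI] by differentiating the group velocity along an eigenvector of a reduced $2\times2$ system. Substitution shows that this eigenvector belongs to the long-wave speed, not to the group velocity. The calculation locates the minimum of the fitted trailing speed, but it does not obstruct the fan.

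### B. Strong bores

Let $c$ be large. By (28), this is the case when $\Delta$ is large. We follow the bore backwards from its leading edge, recalling that $\eta_1<1<\eta_2$.

As long as $d\le1$ and $\eta_3\ge2\eta_2$, we have $\eta_2\le2$, and (22) gives
$$\ln(c/D)\lesssim\ln\eta_2\le d.\tag{29}$$
So $D\asymp c$ and $\eta_3\asymp c^2$. This first part of the bore can thus end only at a point where $d=1$.

Behind that point, as long as $\eta_3\ge2\eta_2$, (21) and (23) give
$$0<\frac{d(T^2)}{dD}=\frac{2\lambda T^2}D\lesssim\eta_2^{-1/2}\le1.$$
So $T^2$, which starts at order $c^2$, changes by $O(c)$, and $\eta_3\asymp c^2$ still holds. By (21), $\eta_2\eta_3<I_2<2c^2+1$, whence $\eta_2\asymp1$. The condition $\eta_3\ge2\eta_2$ therefore persists up to the trailing edge. That edge must be a contact, and the amplitude there is of order $c^2$.

We now estimate $\bar v$. On the second part, $\eta_2-\eta_1\ge\frac12$. On the first part, $\eta_2-\eta_1\asymp d$, and (22) and (29) give
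$$1-\frac sc\le\ln\frac cD+\frac1\lambda\lesssim c^2\sqrt d.$$
Thus $c^{-4}(1-s/c)^2\lesssim\eta_2-\eta_1\lesssim1$ everywhere. Since $E\asymp1$ and $K\asymp\ln(2/(1-m))$, formula (3) yields
$$\frac{\ln c}{c^2}\lesssim\bar v\lesssim\frac1{c^2}\Big(\ln c+\ln\frac1{1-s/c}\Big).$$
Substitution in (27) gives
$$c-u^-\asymp\frac{\ln c}c,\qquad\Delta^2=2c^2+O(\ln c).\tag{30}$$

**Theorem 4.** *For sufficiently large $\Delta$, every undular bore ends at a contact, has amplitude $\eta_3-\eta_2\asymp\Delta^2$ throughout, and satisfies (2).*

In the $x$ coordinate such a bore occupies $u^-t<x<ct$. Its rate of spreading thus tends to zero as its strength grows. In this sense it approaches a transition of fixed width, for which the classical jump conditions hold.

The classical velocity (1) and shock speed $\sqrt{\Delta(\Delta+1)/2}$ equal $(\Delta\mp\frac12)/\sqrt2+O(\Delta^{-1})$. By (2), they agree with $u^-$ and $c$ up to a relative error of order $\Delta^{-1}$, although the absolute differences do not vanish. This answers the question raised in [4], in the strong limit. By contrast, the fitted formulas, if continued to large $\Delta$, give $u^-\sim2\sqrt\Delta$ and $c<4$.

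## VII. PISTON AND DAM-BREAK PROBLEMS

The velocity $u^-$ also depends continuously on the wave through which the integral curve is drawn. Indeed, (24) gives
$$|\bar u(s)-u^-|\le D(v_2-v_3),\qquad|\bar u(s)|\le c\,\sup_{s'\ge s}\big(1-\bar v(s')\big).$$
The first bound is small near either kind of trailing edge. By (30), $c$ is bounded when $\Delta$ is, so (3) makes the second bound uniformly small when $\eta_2-\eta_1$ is small. The argument following (26) now applies.

By (28) and (2), $u^-$ takes every positive value. So the piston problem has a modulation solution for every piston speed.

In the dam-break problem with initial depth ratio $\Delta_0$, the state behind the bore is joined to the reservoir by a rarefaction wave. This requires $\sqrt{\Delta_0}=\sqrt\Delta+u^-/2$. The right-hand side takes every value greater than 1, so a modulation solution exists for every $\Delta_0>1$. By (2), its lead amplitude satisfies $a^+\sim4\Delta_0$ as $\Delta_0\to\infty$.

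## VIII. CONCLUSIONS

The SG modulation equations have undular bore solutions of every strength. A finite-amplitude rear front does form in strong bores, as observed in [4]. It arises because the wavelength at the rear shrinks to zero before the amplitude does, while the characteristic field remains genuinely nonlinear. The front is a contact discontinuity, and it appears only at depth ratios above $8/5$.

We have not proved that the bore is unique for a given $\Delta$, nor located the onset of the contact. Theorems 3 and 4 hold for every bore regardless. Whether the SG dynamics select these solutions, including the contact, is a separate question. Real water bores break at about $\Delta=1.3$ [4], so the results for strong bores describe the model rather than open-channel flow.

## Appendix A: Proof of (17)

Scale so that $\eta_1=1$. Put $\tau=\eta-1\in[\tau_2,\tau_3]$, $\Sigma=\tau_2+\tau_3$ and $G=\sqrt{\tau_2\tau_3}\le\Sigma/2$. Then
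$$I_1=3+\Sigma,\qquad I_2=3+2\Sigma+G^2,\qquad I_3=1+\Sigma+G^2.$$
In this appendix the measures $\mu_j$ refer to the interval $[\tau_2,\tau_3]$. The argument leading to (5) gives
$$M(f)=\int f\eta\,\tau^{-1/2}d\mu_0,\qquad N(f)=\frac{I_3}2\int(f\eta^3\tau^{-3/2})_{\tau\tau}\,d\mu_1.$$
With $N_j=N(v^j)/I_3$ and $J_p=\int\tau^{-p}d\mu_1$, we find
$$N_3=\tfrac{15}8J_{7/2},\qquad N_2=\tfrac38(J_{5/2}+5J_{7/2}),\qquad N_0=\tfrac38(J_{1/2}-J_{3/2}+3J_{5/2}+5J_{7/2}).$$

The contour integrals give $N(Uf)=-I_3M(f)$ and, by parts, $N(v^3U')=-2I_3M(v^2)$. Taking $f=v$ and $f=v^2$, we obtain
$$I_3N_3+I_1N_1+M(v)=I_2N_2+N_0,\qquad3I_3N_4+3M(v^2)=2I_2N_3-I_1N_2.\tag{A1}$$
Since $N_2,N_3>0$, and $N_0>0$ by (12), the first two inequalities in (17) follow.

For the third, note that the map $\tau\mapsto\tau'=G^2/\tau$ preserves $\tau^{-1/2}d\mu_0$ and $\tau^{-3/2}d\mu_1$. So $J_{1/2}=G^2J_{5/2}$ and $J_{-1/2}=G^4J_{7/2}$. The Cauchy–Schwarz inequality gives $J_{3/2}\le GJ_{5/2}$. Chebyshev's inequality gives $J_{-1/2}\le\frac12\Sigma J_{1/2}$, that is
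$$j:=J_{5/2}/J_{7/2}\ge2G^2/\Sigma.$$
Since $\tau+\tau'\ge2G$,
$$\frac1{1+\tau}+\frac1{1+\tau'}=\frac{2+\tau+\tau'}{1+G^2+\tau+\tau'}\le\frac{\tau+\tau'}{G(1+G)}.$$
Also $\int\tau^{1/2}d\mu_0\le J_{-1/2}$, because $\tau^{1/2}$ is concave and $d\mu_1/d\mu_0$ decreases with distance from the midpoint. Therefore
$$M(v^2)=\int\frac{\tau^{-1/2}}{1+\tau}\,d\mu_0\le\frac{G^3J_{7/2}}{1+G}.$$

Put $\Omega=I_1^2/I_3$. As $I_1=I_3+2-G^2$, we have $\Omega\ge\Sigma+5-G^2$. By (A1),
$$\begin{aligned}\frac{8\,[N(e^2-v^4)-4M(v^2)]}{J_{7/2}}&\ge3\Omega\big[(G^2-G+3)j+5\big]+I_1j-5(3+3\Sigma+2G^2)-\frac{24G^3}{1+G}\\&\ge G^2\Big[\frac{6\Omega}\Sigma(G^2-G+3)+\frac{60}{G^2}-23-\frac{24G}{1+G}\Big].\end{aligned}$$
Here $\Omega/\Sigma\ge(\Sigma+6)/(\Sigma+1+G^2)$.

If $G^2\le5$, then $\Omega/\Sigma\ge1$ and $24G/(1+G)<17$. Using $6G\le\frac32G^2+6$, we see that the bracket exceeds $\frac92G^2+60G^{-2}-28>0$.

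If $G^2\ge5$, then $\Omega/\Sigma\ge(2G+6)/(1+G)^2$, and the bracket is at least
$$12G+\frac{12(11+G)}{(1+G)^2}+\frac{60}{G^2}-47\ge12G+\frac{129}{G^2}-47\ge3\cdot4644^{1/3}-47>0.$$

## Appendix B: Proof of (20)

**The case $A\le\frac12$.** The substitution $y\mapsto y/(1+zy)$ in Cauchy's formula gives, with $b=-1-z$,
$$H=[y^4]\big\{(1+\epsilon^2y^2)^3(1-by)^{1/2}(1+zy)^{-1}(1-(A-z)y)^{-5/2}\big\}.$$
Let $\langle\cdot\rangle$ denote the average over $\vartheta\in[0,1]$ with density $\frac52\vartheta^{3/2}$, and put $a=\vartheta A-z$. By Euler's beta integral, the product of the last two factors is $\langle(1-ay)^{-7/2}\rangle$. Hence $H=\langle F\rangle$, where
$$F=\frac{3003a^4-924a^3b-126a^2b^2-28ab^3-5b^4}{128}+\frac{3\epsilon^2}8(63a^2-14ab-b^2)+3\epsilon^4.$$

Let $F_0=\frac18(35a^2+10ab+3b^2)+2\epsilon^2$. We claim that $F+\frac3{16}(b^2+\epsilon^2)F_0\ge0$. By homogeneity and continuity we may take $b=1$. Then 128 times this expression is
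$$3003a^4-924a^3-21a^2+2a+4+\epsilon^2(3129a^2-642a+9)+432\epsilon^4.$$
The terms in $\epsilon$ sum to at least $-24\epsilon^2+432\epsilon^4\ge-\frac13$. So the whole is at least
$$3003\Big(a^2-\frac{2a}{13}-\frac1{48}\Big)^2+33a^2-\frac{69}4a+\frac73>0,$$
which proves the claim.

Finally, $\langle\vartheta\rangle=\frac57$ and $\langle\vartheta^2\rangle=\frac59$. For $A\le\frac12$ this gives
$$\langle F_0\rangle-P=A\Big(\frac1{21}-\frac A{63}-\frac87(z-z_*)\Big)\le\frac32(z-z_*)^2+\frac{32A^2}{147}+\frac A{21}\le\frac P4.$$
Since $b^2+\epsilon^2=|1+\zeta|^2$, the first inequality in (20) follows.

**The case $A\ge\frac12$.** Direct expansion gives
$$H=h_4-6h_3z+15h_2z^2-20h_1z^3+15z^4+3\epsilon^2(h_2-4h_1z+6z^2)+3\epsilon^4,$$
where
$$\begin{gathered}h_1=\frac{5A+1}2,\qquad h_2=\frac{35A^2+10A-1}8,\qquad h_3=\frac{105A^3+35A^2-5A+1}{16},\\ h_4=\frac{1155A^4+420A^3-70A^2+20A-5}{128}.\end{gathered}$$
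Consider $AH+\frac{63}{64}|\zeta|^2P$ as a polynomial in $\epsilon^2$. The coefficient of $\epsilon^4$ is positive. Since $h_2-4h_1z+6z^2\ge6(z-h_1/3)^2-\frac12$, the coefficient of $\epsilon^2$ is at least
$$\frac{63}{64}\Big[18A\Big(z-\frac{h_1}3\Big)^2+6(z-z_*)^2\Big]-\frac{3A}2\ge\frac{63}{64}\cdot\frac{2A(A+1)^2}{3A+1}-\frac{3A}2\ge\frac A4.$$

It remains to treat $\epsilon=0$. Put $z=A(X+\frac12)$, $B=1/A$ and $g=2-B\in[0,2)$. Then $(AH+z^2P)/A^4=AF_1+F_2$, where
$$F_1=15\big(X-\tfrac13\big)^4+\tfrac{25}8\big(X-\tfrac13\big)^2+\tfrac59\big(X-\tfrac13\big)+\tfrac{95}{1152}>0,$$
$$F_2=6X^4-2gX^3+\frac{45+3B+3B^2}8X^2-\frac34gX+\frac5{32}+\frac{g(6+2B+5B^2)}{128}.$$
The bounds $2g|X|^3\le4X^4+X^2$ and $\frac34g|X|\le3X^2+\frac3{64}g^2$ give $F_2\ge2X^4+\frac{13}8X^2+\frac1{16}$. On the other hand,
$$\frac{z^2P}{A^4}=\Big(X+\frac12\Big)^2\Big(6X^2+2BX+\frac{3+2B+3B^2}8\Big)\le\Big(2X^2+\frac12\Big)(8X^2+5)\le64F_2.$$
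Hence $AH+\frac{63}{64}z^2P\ge0$, which completes the proof.
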